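\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A dimension-free Alexandrov--Fenchel inequality]{A dimension-free Alexandrov--Fenchel inequality for $(n-1)$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balls are conjectured to minimize the integral of the $k$-th mean curvature among $k$-convex domains in $\bR^{n+1}$ of given boundary area. For $k=n-1\geq2$ we prove this up to a factor $e$ in the area, in every dimension and with no assumption on the topology of the domain. In particular, the conjectured lower bound for the curvature integral holds up to the factor $e^{-1/n}$. We obtain the sharp inequality whenever the curvature integral is at least $1+\frac2n$ times that of the convex hull. The sharp constant in the remaining case is left open.
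\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Omega\subset\bR^{n+1}$ be a bounded connected smooth domain with boundary $\Sigma$, outward unit normal $\nu$ and shape operator $A=d\nu$. Write $\sigma_k$ for the $k$-th elementary symmetric function of the principal curvatures, $p_k:=\binom{n}{k}^{-1}\sigma_k$ for its normalization, and $\omega:=|S^n|$. If $\Omega$ is convex, the Alexandrov--Fenchel inequalities~\cite{Schneider} give
\begin{equation}
 \label{eqn:af}
 \frac{|\Sigma|}{\omega}\leq\left(\frac1\omega\int_\Sigma p_k\right)^{\frac{n}{n-k}},\qquad 1\leq k\leq n-1,
\end{equation}
with equality for balls. It is a long-standing problem to decide whether~\eqref{eqn:af} holds as soon as $\Omega$ is \emph{$k$-convex}, meaning that $\sigma_1,\dotsc,\sigma_k>0$ on $\Sigma$.

The problem goes back to Trudinger~\cite{Trudinger}, whose argument is incomplete; see~\cite{GuanLi}. Guan and Li~\cite{GuanLi} proved~\eqref{eqn:af} for star-shaped $k$-convex domains, and there are extensions to spiral-star-shaped and to axisymmetric domains~\cite{Li,ShengWang}. For $k=1$ the inequality holds on outward minimizing domains by an argument of Huisken (see~\cite{AFM,GuanLi}), and with a non-sharp constant in general~\cite{Brendle}. Chang and Wang~\cite{CW13} obtained a non-sharp constant for $(k+1)$-convex domains, a hypothesis which reduces to convexity when $k=n-1$. Very recently the case $n=2$ was settled by Li and Li~\cite{LL2}, Fogagnolo and Mazzieri~\cite{FM}, and Luo and Wei~\cite{LW}; the last two proofs use a mean width estimate of Topping~\cite{Topping}. Li and Li~\cite{LL1} also proved the sharp inequality between $\int p_{n-1}$ and $\int p_{n-2}$ in all dimensions when $\Sigma$ is an $(n-1)$-convex topological sphere.

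Our aim is to treat the case $k=n-1$ of~\eqref{eqn:af} for $n\geq3$ and for arbitrary topology. Let $K$ be the convex hull of $\Omega$, let $h_K$ be its support function, and let $R$ be its circumradius. Set
\[ \rho:=\frac1\omega\int_\Sigma p_{n-1},\qquad w:=\frac1\omega\int_{S^n}h_K . \]
Thus $w$ is half the mean width of $K$, and $\rho=w$ when $\Omega$ is convex. In this notation the conjecture reads $|\Sigma|\leq\omega\rho^n$.

It is natural to pass from $|\Sigma|$ to $\rho$ through $\int p_{n-2}$. The difficulty is that, when $\Omega$ has handles, our estimate of $\int p_{n-2}$ involves the ratio $R/w$, which can be of order $\sqrt n$. An inequality of the form~\eqref{eqn:af} with $k=n-2$ would raise this loss to the power $n/2$. We avoid this by bounding the area \emph{linearly} in terms of $\int p_{n-2}$.

\begin{proposition}
 \label{prop:linear}
 Let $1\leq k\leq n-1$ and let $\Omega\subset\bR^{n+1}$ be a bounded smooth $(k+1)$-convex domain. Then
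 \begin{equation}
  \label{eqn:linear}
  |\Sigma|\leq\Bigl(1+\frac1n\Bigr)^{k}w^k\int_\Sigma p_k .
 \end{equation}
\end{proposition}

\begin{remark}
 The constant $(1+\frac1n)^k$ is less than $e$, and balls show that it cannot be replaced by a constant less than $1$.
\end{remark}

The second ingredient is the estimate of $\int p_{n-2}$ just mentioned. For $n=2$ it follows from the work of Li and Li~\cite{LL2}.

\begin{proposition}
 \label{prop:quadratic}
 Let $n\geq3$ and let $\Omega\subset\bR^{n+1}$ be a bounded connected smooth $(n-1)$-convex domain. Then $\rho\geq w$ and
 \begin{equation}
  \label{eqn:quadratic}
  \frac1\omega\int_\Sigma p_{n-2}\leq\max\left\{\rho^2,\;w^2+R(\rho-w)\right\}.
 \end{equation}
\end{proposition}

In~\eqref{eqn:quadratic} the circumradius multiplies only the excess $\rho-w$. After~\eqref{eqn:linear} is applied, this term is absorbed by the $n$-th power of $\rho$. The outcome is our main result.

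\begin{theorem}
 \label{thm:main}
 Let $n\geq3$ and let $\Omega\subset\bR^{n+1}$ be a bounded connected smooth $(n-1)$-convex domain. Then
 \begin{equation}
  \label{eqn:main}
  |\Sigma|\leq\Bigl(1+\frac1n\Bigr)^{n-2}\omega\rho^n<e\,\omega\rho^n .
 \end{equation}
 If moreover $\rho\geq(1+\frac2n)w$, then $|\Sigma|<\omega\rho^n$; that is,~\eqref{eqn:af} holds with $k=n-1$.
\end{theorem}

Inequality~\eqref{eqn:main} implies
\[ \frac1\omega\int_\Sigma p_{n-1}>e^{-1/n}\left(\frac{|\Sigma|}{\omega}\right)^{1/n}, \]
so the conjectured constant is asymptotically correct as $n\to\infty$. It extends to disconnected domains by summing over the components. We are not aware of an earlier bound for $|\Sigma|/(\omega\rho^n)$, valid for all $(n-1)$-convex domains, that is independent of $n$.

Theorem~\ref{thm:main} falls short of the full conjecture for $k=n-1$. When $w\leq\rho<(1+\frac2n)w$ we obtain only the constant in~\eqref{eqn:main}. This constant enters at one place,~\eqref{eqn:loss} below, where a Hessian on $\bR^{n+1}$ is restricted to a tangent space of $\Sigma$. The method also does not reach $k<n-1$, since thin spikes then have large mean width and negligible $\int p_k$.

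Several ideas come from earlier work. Bounding the tangential Hessian of a convex function by curvature integrals under $(k+1)$-convexity is the method of Chang and Wang~\cite{CW13,CW14} and Qiu~\cite{Qiu}; we give a direct proof of the form we need. Our test function comes from a Neumann problem, as in Cabr\'e's proof of the isoperimetric inequality~\cite{Cabre}, but we pose the problem in the gradient variable. The scheme for Proposition~\ref{prop:quadratic}, which uses a signed support function, a count of components of superlevel sets and an obstacle problem on the sphere, is due to Li and Li~\cite{LL1,LL2}. Their treatment of handles for $n=2$ analyzes the singularities of the Gauss map. We use a semiconcavity argument instead, which works in every dimension.

Section~\ref{sec:bg} recalls the algebra and convex geometry that we use. Section~\ref{sec:comparison} contains an integral comparison for polarized curvatures, from which Proposition~\ref{prop:linear} is deduced in Section~\ref{sec:test}. Section~\ref{sec:adjusted} corrects the signed support function for the presence of handles. Proposition~\ref{prop:quadratic} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}. Section~\ref{sec:example} records what the test function gives when $k=1$.

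\section{Preliminaries}
\label{sec:bg}

\subsection{The cones $\Gamma_k$}

For a symmetric endomorphism $A$ of an $n$-dimensional Euclidean space, define $\sigma_k(A)$ and the Newton tensors $T_k(A)$ by
\begin{equation}
 \label{eqn:generating}
 \det(I+zA)=\sum_k\sigma_k(A)z^k,\qquad \adj(I+zA)=\sum_kT_k(A)z^k .
\end{equation}
We also regard $T_k(A)$ as a bilinear form. If $e$ is a unit vector and $A'$ is the restriction of the form $A$ to $e^\perp$, then
\begin{equation}
 \label{eqn:newton}
 T_k(A)=\sigma_k(A)I-T_{k-1}(A)A,\qquad T_k(A)(e,e)=\sigma_k(A').
\end{equation}

\begin{definition}
 The cone $\Gamma_k$ consists of those $A$ with $\sigma_1(A),\dotsc,\sigma_k(A)>0$. The \emph{polarization} $\sigma_k(A_1,\dotsc,A_k)$ is the symmetric multilinear form whose value at $(A,\dotsc,A)$ is $\sigma_k(A)$.
\end{definition}

The closure $\overline\Gamma_k$ contains the nonnegative matrices. We use two facts from G{\aa}rding's theory~\cite{Garding,CNS}.
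\begin{enumerate}
 \item[(G1)] If $A_1,\dotsc,A_k\in\overline\Gamma_k$, then $\sigma_k(A_1,\dotsc,A_k)\geq0$.
 \item[(G2)] If $A\in\Gamma_k$, then $T_j(A)>0$ for $j<k$. By~\eqref{eqn:newton}, the restriction of $A$ to a subspace of codimension $l<k$ therefore lies in $\Gamma_{k-l}$.
\end{enumerate}
In particular, an element of $\Gamma_{n-1}$ has positive trace on every two-plane, and so has at least $n-1$ positive eigenvalues.

\begin{lemma}
 \label{lem:algebra}
 Let $1\leq k\leq n-1$, $A\in\Gamma_{k+1}$ and $B\geq0$. Let primes denote restriction to the orthogonal complement of a unit vector $e$. Then
 \[ \sigma_k(A',B',\dotsc,B')\leq2\,\sigma_k(A,B,\dotsc,B). \]
\end{lemma}

\begin{proof}
 By multilinearity we may replace the $k-1$ copies of $B$ by rank-one matrices $v_j\otimes v_j$. Let $V$ be the span of the $v_j$. The two polarizations in the statement then become, respectively,
 \[ \frac{|v_1\wedge\dotsb\wedge v_{k-1}\wedge e|^2}{k!}\tr\bigl(A|_{(V+\bR e)^\perp}\bigr)
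 \quad\text{and}\quad
 \frac{|v_1\wedge\dotsb\wedge v_{k-1}|^2}{k!}\tr\bigl(A|_{V^\perp}\bigr). \]
 The second is nonnegative, so we may assume that $v_1,\dotsc,v_{k-1},e$ are independent. By (G2), $M:=A|_{V^\perp}$ lies in $\Gamma_2$. Hence $|M|^2=(\tr M)^2-2\sigma_2(M)<(\tr M)^2$, and the trace of $M$ on any hyperplane of $V^\perp$ is at most $2\tr M$.
\end{proof}

\subsection{Functions on the sphere}

Set $L:=1+\frac1n\Delta_{S^n}$. The one-homogeneous extension of a function $f$ on $S^n$ has Euclidean Laplacian $n|\xi|^{-1}(Lf)(\xi/|\xi|)$. Since support functions are convex, $Lh_K\geq0$ in the sense of distributions. The Poincar\'e inequality on $S^n$ gives
\begin{equation}
 \label{eqn:hilbert}
 \frac1\omega\int_{S^n}f\,Lf\leq\left(\frac1\omega\int_{S^n}f\right)^2
\end{equation}
for smooth $f$.

Linhart~\cite{Linhart} proved that segments minimize the mean width among compact convex sets of given circumradius; see also~\cite[Theorem~1.4]{BH}. Thus
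\[ w\geq\frac R\omega\int_{S^n}|\xi_1|=\frac{2|S^{n-1}|}{n\omega}R . \]
For $n\geq3$ we have $\omega/|S^{n-1}|=\int_0^\pi\sin^{n-1}\theta\,d\theta\leq\pi/2$. The crude consequence
\begin{equation}
 \label{eqn:radius}
 R\leq\frac{\pi n}{4}\,w
\end{equation}
is all that we need.

\section{Comparison of polarized integrals}
\label{sec:comparison}

We begin with an identity obtained by rotating the normal of $\Sigma$ toward a gradient field. Let $u\in C^\infty(\Sigma)$ satisfy $|\nabla u|<1$. For $\eps\in[0,1]$ set
\[ Z:=\nabla u,\qquad s:=|Z|,\qquad \tau_\eps:=\sqrt{1-\eps^2s^2},\qquad C_\eps:=\eps\nabla^2u+\tau_\eps A, \]
and abbreviate $\tau:=\tau_1$.

\begin{lemma}
 \label{lem:identity}
 For $1\leq k\leq n-1$ we have $\int_\Sigma\sigma_k(A)=\int_\Sigma J$, where
 \[ J:=\frac{\sigma_k(C_1)-T_k(C_1)(Z,Z)}{\tau}+(k+1)\int_0^1\frac{\eps}{\tau_\eps}\,T_k(C_\eps)(Z,Z)\,d\eps . \]
\end{lemma}

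\begin{proof}
 Consider the unit vector fields $X_\eps:=\eps Z+\tau_\eps\nu$ along $\Sigma$. The tangential part of $dX_\eps$ is $C_\eps$. Since $|X_\eps|=1$, the normal part is $\lp m,\cdot\rp\nu$ with $m=-\eps C_\eps Z/\tau_\eps$.

 Let $F:=x+zX_\eps$ for $z\in\bR$, and let $(e_1,\dotsc,e_n,\nu)$ be a positive orthonormal frame. For a vector $Y$ with tangential part $Y^\top$,
 \begin{align*}
  N(Y)&:=\det\bigl(dF(e_1),\dotsc,dF(e_n),Y\bigr)\\
  &=\lp Y,\nu\rp\det(I+zC_\eps)-z\lp m,\adj(I+zC_\eps)Y^\top\rp .
 \end{align*}
 By~\eqref{eqn:generating}, the coefficient of $z^k$ in $N(Y)$ is
 \[ N_k(Y)=\lp Y,\nu\rp\,\sigma_k(C_\eps)+\frac{\eps}{\tau_\eps}T_{k-1}(C_\eps)(C_\eps Z,Y^\top). \]
 Using~\eqref{eqn:newton} and $\partial_\eps X_\eps=Z-\eps s^2\tau_\eps^{-1}\nu$, we find
 \[ N_k(X_\eps)=\frac{\sigma_k(C_\eps)-\eps^2T_k(C_\eps)(Z,Z)}{\tau_\eps},\qquad
 N_k(\partial_\eps X_\eps)=-\frac{\eps}{\tau_\eps}T_k(C_\eps)(Z,Z). \]

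 By Stokes' theorem, the derivative of the algebraic volume $\frac1{n+1}\int_\Sigma N(F)$ with respect to either parameter is $\int_\Sigma N(\dot F)$, where $\dot F$ is the corresponding derivative of $F$. Equality of mixed partial derivatives gives
 \[ \partial_\eps\int_\Sigma N(X_\eps)=\partial_z\left(z\int_\Sigma N(\partial_\eps X_\eps)\right). \]
 Comparing the coefficients of $z^k$ yields $\partial_\eps\int_\Sigma N_k(X_\eps)=(k+1)\int_\Sigma N_k(\partial_\eps X_\eps)$. Now integrate over $\eps\in[0,1]$ and note that $N_k(X_0)=\sigma_k(A)$.
\end{proof}

The integrand $J$ can be estimated from below by expanding it in polarizations.

\begin{proposition}
 \label{prop:comparison}
 Let $1\leq k\leq n-1$ and suppose that $A\in\Gamma_{k+1}$ on $\Sigma$. Let $u,t\in C^\infty(\Sigma)$ satisfy $|\nabla u|^2+t^2<1$ and $B:=\nabla^2u+tA\geq0$. Then
 \[ \int_\Sigma\sigma_k(B)\leq\int_\Sigma\sigma_k(A). \]
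\end{proposition}

\begin{proof}
 By Lemma~\ref{lem:identity} it suffices to show that $J\geq\sigma_k(B)$ at each point. Write $Z=se$ with $e$ a unit tangent vector, and let primes denote restriction to $e^\perp$. For $0\leq i\leq k$ set
 \[ a_i:=\sigma_k(\overbrace{A,\dotsc,A}^{i},B,\dotsc,B),\qquad
 a_i':=\sigma_k(\overbrace{A',\dotsc,A'}^{i},B',\dotsc,B'). \]
 These numbers are nonnegative by (G1) and (G2).

 Put $\lambda:=\tau-t$. Since $|t|<\tau$, we have $0<\lambda<2\tau$. We can write
 \[ C_\eps=\eps B+\lambda y_\eps A,\qquad y_\eps:=\eps+\frac{\tau_\eps-\eps\tau}{\lambda}. \]
 Note that $y_1=1$. With $\gamma_\eps:=\tau_\eps/\tau\geq1$, the bound $\lambda<2\tau$ gives
 \begin{equation}
  \label{eqn:y}
  y_\eps\geq\tfrac12(\eps+\gamma_\eps).
 \end{equation}
 Expanding $J$ by~\eqref{eqn:newton} and multilinearity gives
 \begin{equation}
  \label{eqn:expansion}
  J=\sum_{i=0}^k\binom ki\lambda^i\left[\frac{a_i}{\tau}+\Bigl(G_i-\frac{s^2}{\tau}\Bigr)a_i'\right],
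 \end{equation}
 where
 \[ G_i:=(k+1)s^2\int_0^1\frac{\eps}{\tau_\eps}\,y_\eps^i\,\eps^{k-i}\,d\eps . \]
 We estimate the brackets in~\eqref{eqn:expansion} using the identity
 \[ (k+1)s^2\int_0^1\frac{\eps}{\tau_\eps}\,\gamma_\eps\,\eps^{k-1}\,d\eps=\frac{s^2}{\tau}. \]

 Let $i\geq2$. By~\eqref{eqn:y}, $y_\eps^2\geq\eps\gamma_\eps$, and so $y_\eps^i\eps^{k-i}\geq\gamma_\eps^{i/2}\eps^{k-i/2}\geq\gamma_\eps\eps^{k-1}$. Hence $G_i\geq s^2/\tau$ and the bracket is nonnegative.

 Let $i=1$. By~\eqref{eqn:y}, $y_\eps\geq\gamma_\eps/2$, and so $G_1\geq s^2/(2\tau)$. The bracket is at least $(a_1-\frac12a_1')/\tau$, which is nonnegative by Lemma~\ref{lem:algebra}.

 Let $i=0$. The functions $\eps/\tau_\eps$ and $(k+1)\eps^k$ are increasing, and the second has integral one. Chebyshev's integral inequality gives
 \[ G_0\geq s^2\int_0^1\frac{\eps}{\tau_\eps}\,d\eps=1-\tau . \]
 Since $s^2=1-\tau^2$, the bracket is at least $\tau^{-1}a_0-(\tau^{-1}-1)a_0'$. As $B\geq0$, interlacing of eigenvalues gives $a_0'\leq a_0$. The bracket is therefore at least $a_0=\sigma_k(B)$.
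\end{proof}

\section{Construction of the test function}
\label{sec:test}

To apply Proposition~\ref{prop:comparison} we need a function whose gradient lies in the unit ball and whose Hessian is large throughout $K$. We obtain it as the Legendre transform of the solution of a linear equation.

\begin{lemma}
 \label{lem:test}
 For every $w'>w$ there is a smooth function $U$ on a neighborhood of $K$ such that
 \[ |DU|<1,\qquad D^2U>0,\qquad \tr\,(D^2U)^{-1}\leq(n+1)w' . \]
\end{lemma}

\begin{proof}
 Choose $h\in C^\infty(S^n)$ with $h>h_K$ and with mean value $\bar w<w'$. The Neumann problem
 \[ \Delta\psi=(n+1)\bar w\quad\text{in the unit ball of $\bR^{n+1}$},\qquad \partial_r\psi=h\quad\text{on $S^n$} \]
 satisfies the compatibility condition, so it has a solution $\psi$ which is smooth up to the boundary. Define
 \[ U_0(x):=\max_{|q|\leq1}\bigl(\lp x,q\rp-\psi(q)\bigr). \]
 This function is convex and $1$-Lipschitz.

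 Let $K'$ be the set of $x$ with $\lp x,\xi\rp<h(\xi)$ for all $\xi\in S^n$; it is an open neighborhood of $K$. Fix $x\in K'$. The function being maximized has negative outward derivative along $S^n$, so it has an interior maximum point $q_0$. There $D\psi(q_0)=x$, and $Q:=D^2\psi(q_0)$ is nonnegative with trace $(n+1)\bar w$. Given $\eps>0$, we use the competitor $q=q_0+(Q+\eps I)^{-1}y$ and find
 \[ U_0(x+y)\geq U_0(x)+\lp q_0,y\rp+\tfrac12\lp(Q+\eps I)^{-1}y,y\rp+o(|y|^2) \]
 as $y\to0$. By Alexandrov's theorem, $U_0$ is twice differentiable at almost every $x\in K'$. At such a point $D^2U_0\geq(Q+\eps I)^{-1}$ for all $\eps>0$. Hence $D^2U_0>0$ and $\tr\,(D^2U_0)^{-1}\leq(n+1)\bar w$ almost everywhere in $K'$.

 The distributional Hessian of a convex function dominates its pointwise Hessian. Moreover, $M\mapsto\tr M^{-1}$ is convex and decreasing on positive definite matrices. By Jensen's inequality, a sufficiently fine mollification of $U_0$ satisfies the same two Hessian bounds near $K$. Its gradient has length at most one. Multiplying it by $\bar w/w'$ gives $U$.
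\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
 Fix $w'>w$ and take $U$ from Lemma~\ref{lem:test}. Set $u:=U|_\Sigma$ and $t:=\partial_\nu U$. Then $|\nabla u|^2+t^2<1$, and $B=\nabla^2u+tA$ is the restriction of $D^2U$ to $T\Sigma$. By interlacing of eigenvalues,
 \begin{equation}
  \label{eqn:loss}
  \tr B^{-1}\leq\tr\,(D^2U)^{-1}\leq(n+1)w' .
 \end{equation}
 Maclaurin's inequality and the inequality between the geometric and harmonic means give
 \begin{equation}
  \label{eqn:pointwise}
  \binom nk^{-1}\sigma_k(B)\geq(\det B)^{k/n}\geq\left(\frac{n}{\tr B^{-1}}\right)^k\geq\left(\frac{n}{(n+1)w'}\right)^k .
 \end{equation}
 Integrate over $\Sigma$, apply Proposition~\ref{prop:comparison}, and let $w'\to w$.
\end{proof}

\section{Adjusted support function}
\label{sec:adjusted}

In this section $\Omega$ is connected and $(n-1)$-convex. We place the origin at the circumcenter of $K$, which belongs to $K$, so that $0\leq h_K\leq R$. Let $\mu$ be the image of the positive measure $p_{n-1}\,d\mathcal H^n|_\Sigma$ under the Gauss map. Its total mass is $\omega\rho$. If $\Omega$ is convex then $Lh_K=\mu$. We prove the following substitute for this equation.

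\begin{proposition}
 \label{prop:supersolution}
 There is a function $W\in L^1(S^n)$ such that $W\geq h_K$ almost everywhere and $LW\leq\mu$ in the sense of distributions.
\end{proposition}

We start from the signed support function of Li and Li~\cite{LL1}, defined at regular values $\xi$ of the Gauss map by
\[ \hat h(\xi):=\sum_{\nu(x)=\xi}\sgn\sigma_n(x)\,\lp x,\xi\rp . \]
It is integrable by the area formula. The next lemma is theirs; we include the short proof.

\begin{lemma}
 \label{lem:signed}
 We have $L\hat h=\mu$ in the sense of distributions.
\end{lemma}

\begin{proof}
 The tensor $T:=T_{n-1}(A)$ is divergence-free~\cite{Reilly}, and it satisfies $TA=\sigma_nI$ and $\tr T=\sigma_{n-1}$. Let $\varphi\in C^\infty(S^n)$, and denote its spherical gradient by $D\varphi$. Using $\nabla x^\top=I-\lp x,\nu\rp A$ and $\nabla\lp x,\nu\rp=Ax^\top$, we compute
 \[ \operatorname{div}_\Sigma\Bigl(T\bigl(\varphi(\nu)x^\top-\lp x,\nu\rp D\varphi(\nu)\bigr)\Bigr)=\sigma_{n-1}\varphi(\nu)-n\lp x,\nu\rp\,\sigma_n\,(L\varphi)(\nu). \]
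 Integrating and applying the area formula gives $\int\varphi\,d\mu=\int\hat h\,L\varphi$.
\end{proof}

The function $\hat h$ need not dominate $h_K$, because of the loops in $\Omega$. We add to it the heights at which these loops appear. All homology and cohomology groups below have real coefficients. For $\xi\in\bR^{n+1}\setminus\{0\}$ and $t\in\bR$, set
\[ F(\xi,t):=\{x\in\oO:\lp x,\xi\rp\geq t\}, \]
and let $r(\xi,t)$ be the rank of the restriction map $H^1(\oO)\to H^1(F(\xi,t))$. With $b:=\dim H^1(\oO)$, define
\[ s_j(\xi):=\sup\{t:r(\xi,t)\geq j\}\quad(1\leq j\leq b),\qquad S:=s_1+\dotsb+s_b . \]
Each $s_j$ is one-homogeneous. It is also $R$-Lipschitz, since
\[ F\bigl(\xi,t+R|\xi-\xi'|\bigr)\subset F(\xi',t). \]

Call $\xi\in S^n$ \emph{generic} if $\xi$ and $-\xi$ are regular values of $\nu$ and the points of $\nu^{-1}(\xi)$ have distinct heights $\lp x,\xi\rp$. Near a regular value, each local inverse $x(\xi)$ of the Gauss map defines a smooth one-homogeneous function $g(\xi)=\lp x(\xi/|\xi|),\xi\rp$. On $S^n$ it satisfies
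\begin{equation}
 \label{eqn:branch}
 Dg=x,\qquad nLg=\tr A^{-1}=\frac{\sigma_{n-1}}{\sigma_n},
\end{equation}
where $D$ is now the Euclidean gradient. Two different branches have different gradients, so they agree only on a null set. Together with Sard's theorem, this shows that the generic directions form an open set of full measure.

Fix a generic $\xi$. We use the following standard consequence of Morse theory for manifolds with boundary~\cite{Hajduk}. As $t$ decreases, the homotopy type of $F(\xi,t)$ changes only at the heights of the points $x\in\nu^{-1}(\xi)$. At such a height one cell is attached, whose dimension is the number of negative principal curvatures at $x$. Since $A\in\Gamma_{n-1}$, this dimension is $0$ if $\sigma_n(x)>0$ and $1$ if $\sigma_n(x)<0$. In the second case the cell is a short arc in $\Sigma$ through $x$, tangent to the direction of negative curvature, on which the height has a strict minimum at $x$.

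A $1$-cell either joins two components or closes a loop. No cells of higher dimension occur, so the maps $H_1(F(\xi,t))\to H_1(\oO)$ are injective for noncritical $t$. Consequently exactly $b$ of the $1$-cells close a loop, and their heights are $s_1(\xi)>\dotsb>s_b(\xi)$.

\begin{lemma}
 \label{lem:dominates}
 At every generic $\xi$ we have $\hat h(\xi)+S(\xi)\geq h_K(\xi)$.
\end{lemma}

\begin{proof}
 The left-hand side is the sum of the heights of the $0$-cells minus the sum of the heights of the $1$-cells which join two components. Pair each such $1$-cell with the highest point of the younger of the two components. That point is a $0$-cell of greater height. Since $\Omega$ is connected, every $0$-cell is paired exactly once, except for the first one, whose height is $h_K(\xi)$.
\end{proof}

It remains to prove that $LS\leq0$. This is easy at generic directions. The next lemma rules out a positive singular contribution from the remaining ones.

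\begin{lemma}
 \label{lem:semiconcave}
 The function $S$ is locally semiconcave on $\bR^{n+1}\setminus\{0\}$.
\end{lemma}

\begin{proof}
 The second smallest principal curvature has a positive lower bound on $\Sigma$. Writing $\Omega$ locally as a subgraph over its tangent planes, we find constants $c,\delta>0$ with the following property. If $x\in\Sigma$ and $e$ is a unit principal direction for the smallest principal curvature at $x$, then
 \begin{equation}
  \label{eqn:disc}
  \lp y-x,\nu(x)\rp\leq-c|y-x|^2
 \end{equation}
 for all $y$ in the set
 \[ D(x,e):=\{y\in\oO:|y-x|\leq\delta,\ \lp y-x,e\rp=0\}. \]

 Fix a generic $\xi_0$. Let $x_1,\dotsc,x_b$ be the points at which loops close, labeled so that $\lp x_j,\xi_0\rp=s_j(\xi_0)$. Let $e_j$ be the direction of negative curvature at $x_j$, and set $D_j:=D(x_j,e_j)$. Let $\gamma_j$ be a loop consisting of the $1$-cell at $x_j$ and a path at heights greater than $s_j(\xi_0)$. Choose a noncritical level $t_j$ with
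 \[ s_j(\xi_0)-c\delta^2<t_j\leq s_j(\xi_0)-\tfrac12c\delta^2 \]
 and put $F_j:=F(\xi_0,t_j)$.

 We first construct a cohomology class which counts crossings of $D_j$. Let $\zeta$ be a continuous function with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[1,\infty)$. Define a map $F_j\to\bR/\bZ$ by
 \[ y\mapsto\begin{cases}\zeta\bigl(\lp y-x_j,e_j\rp/\eps\bigr),&\text{if }|y-x_j|\leq\delta,\\ 0,&\text{otherwise.}\end{cases} \]
 By~\eqref{eqn:disc}, $F_j$ contains no point of $D_j$ at distance $\delta$ from $x_j$. The map is therefore continuous for all small $\eps>0$, and its homotopy class does not depend on $\eps$. It defines a class in $H^1(F_j)$ which vanishes on every compact subset of $F_j\setminus D_j$. Since $H_1(F_j)\to H_1(\oO)$ is injective, this class is the restriction of some $\alpha_j\in H^1(\oO)$.

 By~\eqref{eqn:disc}, the height on $D_j$ is at most $s_j(\xi_0)$, with equality only at $x_j$. Hence $\gamma_i$ misses $D_j$ when $i<j$, while $\gamma_j$ meets $D_j$ only at $x_j$, where it crosses transversally. It follows that $\alpha_j(\gamma_i)=0$ for $i<j$ and $\alpha_j(\gamma_j)=\pm1$. Thus $\alpha_1,\dotsc,\alpha_b$ is a basis of $H^1(\oO)$.

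 Now let $\xi\neq0$ be any vector with $|\xi-\xi_0|\leq c\delta^2/(4R)$, and set
 \[ \ell_j:=\lp x_j,\xi\rp+\frac{|\xi-\xi_0|^2}{4c}. \]
 We claim that $F(\xi,t)\subset F_j\setminus D_j$ whenever $t>\ell_j$. Let $y\in F(\xi,t)$. Then
 \[ \lp y-x_j,\xi_0\rp\geq\lp y-x_j,\xi\rp-2R|\xi-\xi_0|>-\tfrac12c\delta^2, \]
 so $y\in F_j$. If $y$ belonged to $D_j$, then~\eqref{eqn:disc} would give
 \[ \lp y-x_j,\xi\rp\leq-c|y-x_j|^2+|y-x_j|\,|\xi-\xi_0|\leq\frac{|\xi-\xi_0|^2}{4c}, \]
 contrary to $t>\ell_j$. This proves the claim.

 Therefore $\alpha_j$ vanishes on $F(\xi,t)$ for $t>\ell_j$, and so $r(\xi,t)\leq\#\{j:\ell_j\geq t\}$. Hence $s_j(\xi)$ is at most the $j$-th largest of the numbers $\ell_1,\dotsc,\ell_b$. Summing over $j$ gives
 \begin{equation}
  \label{eqn:paraboloid}
  S(\xi)\leq S(\xi_0)+\lp v,\xi-\xi_0\rp+\frac{b}{4c}|\xi-\xi_0|^2,\qquad v:=x_1+\dotsb+x_b .
 \end{equation}
 The constants $c$ and $\delta$ do not depend on $\xi_0$, and $|v|\leq bR$. Since generic directions are dense and $S$ is continuous, an inequality of the form~\eqref{eqn:paraboloid} holds at every $\xi_0\in S^n$. By homogeneity, $S$ is touched from above at every nonzero point by a paraboloid, with locally uniform opening and on a neighborhood of locally uniform size. This proves the lemma.
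\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:supersolution}]
 Set $W:=\hat h+S$. By Lemmas~\ref{lem:signed} and~\ref{lem:dominates}, it suffices to show that $LS\leq0$.

 Near a generic direction, each $s_j$ is continuous and takes its value among finitely many distinct smooth branches $g$. It therefore coincides with a single branch. On that branch $\sigma_n<0<\sigma_{n-1}$, so $Ls_j<0$ there by~\eqref{eqn:branch}. Thus the pointwise Euclidean Laplacian of $S$ is nonpositive almost everywhere. By Lemma~\ref{lem:semiconcave}, the singular part of its distributional Laplacian is nonpositive as well. Hence $LS\leq0$.
\end{proof}

\section{The quadratic estimate and the area bound}
\label{sec:proof}

Following Li and Li~\cite{LL2}, we now replace $W$ by a function $V$ with $0\leq LV\leq\mu$. It is enough to do this after smoothing.

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
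 Keep the origin at the circumcenter of $K$, and take $W$ from Proposition~\ref{prop:supersolution}. Testing $LW\leq\mu$ against the constant function gives $\omega w\leq\int W\leq\omega\rho$. Minkowski's formula $\int_\Sigma p_{n-2}=\int_\Sigma\lp x,\nu\rp p_{n-1}$ and the positivity of $p_{n-1}$ give
 \begin{equation}
  \label{eqn:minkowski}
  \int_\Sigma p_{n-2}\leq\int_{S^n}h_K\,d\mu .
 \end{equation}

 Fix $\eta\in(0,1)$ and let $P_\eta$ be the heat semigroup of $S^n$. It has a positive kernel, preserves integrals and commutes with $L$. The smooth functions
 \[ h:=(1-\eta)P_\eta h_K,\qquad \overline W:=P_\eta W,\qquad f:=P_\eta\mu \]
 therefore satisfy
 \[ 0<h\leq R,\qquad Lh\geq0,\qquad L\overline W\leq f,\qquad \overline W\geq h+\eps, \]
 where $\eps:=\eta\min P_\eta h_K>0$. Choose a smooth function $\beta\colon\bR\to[0,1]$ with $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$. For the semilinear equation
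 \[ LV=f\,\beta\Bigl(\frac{V-h}{\eps}\Bigr), \]
 the function $h$ is a subsolution and $\overline W$ is a supersolution lying above it. The method of sub- and supersolutions on closed manifolds~\cite[Chapter~V]{SY} gives a smooth solution with $h\leq V\leq\overline W$. In particular, $0\leq LV\leq f$.

 Let $v$ be the mean value of $V$, which is also the mean value of $LV$. Then $(1-\eta)w\leq v\leq\rho$. By~\eqref{eqn:hilbert},
 \begin{align*}
  \int_{S^n}hf&=\int_{S^n}h\,LV+\int_{S^n}h\,(f-LV)\\
  &\leq\int_{S^n}V\,LV+R\int_{S^n}(f-LV)\leq\omega\bigl(v^2+R(\rho-v)\bigr).
 \end{align*}
 The right-hand side is convex in $v$, so it is bounded by the larger of its values at $v=(1-\eta)w$ and $v=\rho$. The left-hand side equals $(1-\eta)\int P_{2\eta}h_K\,d\mu$, which tends to $\int h_K\,d\mu$ as $\eta\to0$. Combining this with~\eqref{eqn:minkowski} proves~\eqref{eqn:quadratic}.
\end{proof}

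For the reader's convenience we repeat the statement of Theorem~\ref{thm:main} before proving it.

\begin{theorem}
 Let $n\geq3$ and let $\Omega\subset\bR^{n+1}$ be a bounded connected smooth $(n-1)$-convex domain. Then $|\Sigma|\leq(1+\frac1n)^{n-2}\omega\rho^n$. If $\rho\geq(1+\frac2n)w$, then $|\Sigma|<\omega\rho^n$.
\end{theorem}

\begin{proof}
 Set $\theta:=\rho/w\geq1$ and $\kappa:=\pi n/4$. Proposition~\ref{prop:linear} with $k=n-2$, Proposition~\ref{prop:quadratic} and~\eqref{eqn:radius} yield
 \begin{equation}
  \label{eqn:final}
  \frac{|\Sigma|}{\omega\rho^n}\leq\Bigl(1+\frac1n\Bigr)^{n-2}\max\left\{\theta^{2-n},\;\frac{1+\kappa(\theta-1)}{\theta^n}\right\}.
 \end{equation}
 Both entries of the maximum equal one at $\theta=1$. Since $\kappa<n$, both are decreasing on $[1,\infty)$. This proves the first assertion.

 For the second assertion it suffices to evaluate~\eqref{eqn:final} at $\theta=1+\frac2n$. The first entry contributes $\bigl(\frac{n+1}{n+2}\bigr)^{n-2}<1$. The second contributes
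 \[ \Bigl(1+\frac\pi2\Bigr)\Bigl(\frac{n+1}{n+2}\Bigr)^{n}\Bigl(\frac{n}{n+1}\Bigr)^2
 \leq\Bigl(1+\frac\pi2\Bigr)\Bigl(1-\frac1{n+2}\Bigr)^{n+2}<\frac{1+\pi/2}{e}<1 . \qedhere \]
\end{proof}

\section{The case $k=1$}
\label{sec:example}

When $k=1$, Proposition~\ref{prop:comparison} can be replaced by the divergence theorem. The linear estimate then needs no curvature hypothesis.

\begin{proposition}
 \label{prop:k1}
 Let $\Omega\subset\bR^{n+1}$ be any bounded smooth domain. Then
 \[ |\Sigma|\leq\Bigl(1+\frac1n\Bigr)w\int_\Sigma|p_1| . \]
\end{proposition}

\begin{proof}
 Take $u$, $t$ and $B$ as in the proof of Proposition~\ref{prop:linear}. Since $|t|<1$,
 \[ \int_\Sigma\tr B=\int_\Sigma(\Delta u+t\sigma_1)\leq n\int_\Sigma|p_1| . \]
 Now apply~\eqref{eqn:pointwise} with $k=1$ and let $w'\to w$.
\end{proof}

Writing $|\Sigma|=\omega r^n$, we see that $\int_\Sigma|p_1|\geq\omega r^{n-1}$ whenever $r\geq(1+\frac1n)w$. Thus the sharp inequality~\eqref{eqn:af} with $k=1$ holds for every mean-convex domain whose boundary area is at least $e$ times that of the ball with the same mean width.

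\end{document}
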